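# Schatten-class truncated Hankel and Toeplitz operators: Bessonov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the truncated Hankel and Toeplitz operators of Schatten class $S_p$, $0<p<\infty$, on the model space of any one-component inner function. In 2014 Bessonov conjectured two such characterizations. We prove the one in terms of mean oscillation with respect to a Clark measure, with oscillations taken over overlapping arcs. The other, the existence of a Besov symbol, is false in general. We find its correct replacement and determine exactly when it holds. The method extends the level-domain approach of Aleman, Lyubarskii, Malinnikova and Perfekt from embeddings to forms with cancellation.

## 1. Introduction

Let $\theta$ be a nonconstant inner function, $K_\theta=H^2\ominus\theta H^2$, and $\tilde f=\bar z\theta\bar f$ the conjugation on $K_\theta$. The *truncated Hankel form* with symbol $\psi\in L^2(\mathbb T)$ is
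$$\Gamma_\psi(f,g)=\frac1{2\pi i}\int_{\mathbb T}\psi fg\,dz=\langle zfg,\bar\psi\rangle,\qquad f,g\in K_\theta\cap H^\infty .$$
We identify bounded forms with operators. The truncated Toeplitz operator $A_{\theta\psi}=P_{K_\theta}M_{\theta\psi}|_{K_\theta}$ satisfies $\Gamma_\psi(f,g)=\langle A_{\theta\psi}f,\tilde g\rangle$, so it has the same singular values.

Symbols are determined modulo $H^2+\overline{\theta^2H^2}$ [Sa]. The *standard symbol* $\varphi$ is the one with $\bar\varphi\in K_{\theta^2}\cap zH^2$. It has a trace in $L^2(\nu)$ for every Clark measure $\nu$ of $\theta^2$.

Fix $0<p<\infty$ and put $N=\lfloor 1/p\rfloor+1$. The analytic Besov class $B_p$ is defined by the quasi-norm
$$\|F\|_{B_p}=\sum_{k<N}|F^{(k)}(0)|+\Big(\int_{\mathbb D}|F^{(N)}|^p(1-|z|)^{Np-2}\,dA\Big)^{1/p}.$$
Let $\mathcal P_n$ denote the polynomials of degree at most $n$. For an arc $J$ put
$$\operatorname{osc}(\varphi,J)=\inf_{P\in\mathcal P_{N-1}}\frac1{\nu(J)}\int_J|\varphi-P|\,d\nu ,$$
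with value $0$ if $\nu(J)=0$. We define $B_p(\nu)$ by
$$\|\varphi\|_{B_p(\nu)}^p=\|\varphi\|^p_{L^1(\nu)}+\sum_{I\text{ dyadic}}\operatorname{osc}(\varphi,3I)^p ,$$
where $3I$ is the concentric arc of triple length, or all of $\mathbb T$. Some overlap of the arcs is indispensable, since untripled dyadic arcs miss jumps (Section 7).

The function $\theta$ is *one-component* if $\{|\theta|<\varepsilon\}$ is connected for some $\varepsilon\in(0,1)$. For such $\theta$, Bessonov [B1, §4.3] (see also the survey [CFT]) conjectured two descriptions of the condition $\Gamma\in S_p$:

* **(B1)** the standard symbol lies in the oscillation Besov class of $\nu$;
* **(B2)** some symbol lies in $B^{1/p}_{pp}(\mathbb T)$, or equivalently $\Gamma=\Gamma_{\bar F}$ with $F\in B_p$.

### Previous results

For the Paley–Wiener case $\theta=\exp\frac{z+1}{z-1}$, Schatten classes were described by Rochberg [R2] for $p\ge1$ and by Peller [P2] for all $p$. Bessonov [B3] treated oscillation conditions and rank-one decompositions in that case. These arguments use Fourier multipliers, which are unavailable for general $\theta$.

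For general one-component $\theta$, the operators given by positive measures are covered by Baranov [Ba] and by [ALMP]. Boundedness and compactness are characterized in [BBK, B1, B2]. Lopatto and Rochberg [LR] obtained partial Schatten-class results, including a Hilbert–Schmidt criterion. Recently Looi [Lo] and Ma [Ma] proved that all bounded truncated Toeplitz operators have bounded symbols only if $\theta$ is one-component.

### New results

Let $\Sigma\subset\mathbb T$ be the set of boundary singularities of a one-component $\theta$. Continue $\theta$ by reflection across $\mathbb T\setminus\Sigma$, and let $\Omega=\{|\theta|<\delta\}\supset\overline{\mathbb D}\setminus\Sigma$, where $\delta>1$ is close to $1$. For a measure $\mu$ on $\overline{\mathbb D}\setminus\Sigma$ consider the condition
$$\sum_R\Big(\frac{|\mu|(R)}{\operatorname{diam}R}\Big)^p<\infty,\tag{$W_p$}$$
where $R$ runs over the Whitney squares of $\Omega$.

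**Theorem 1.** *Let $\theta$ be one-component, $0<p<\infty$, and $\nu$ a Clark measure of $\theta^2$. For a truncated Hankel form $\Gamma$ with standard symbol $\varphi$, the following are equivalent.*

* *(a) $\Gamma\in S_p$.*
* *(b) $\varphi\in B_p(\nu)$.*
* *(c) $\Gamma(f,g)=\int fg\,d\mu_1+\overline{\int\tilde f\tilde g\,d\mu_2}$ for complex measures $\mu_1,\mu_2$ satisfying $(W_p)$.*
* *(d) $\Gamma$ has a symbol $\bar F_1+\bar\theta^2F_2$ with $F_1,F_2\in B_p$.*

*Moreover $\|\Gamma\|_{S_p}\asymp\|\varphi\|_{B_p(\nu)}\asymp\inf(\|F_1\|_{B_p}+\|F_2\|_{B_p})$.*

Thus a truncated Toeplitz operator is in $S_p$ exactly when it has a symbol in $\theta\overline{B_p}+\bar\theta B_p$.

**Theorem 2.** *Let $\theta$ be one-component and $0<p<\infty$. Every truncated Hankel form in $S_p$ satisfies (B2) if and only if*
$$\sup_{I}\ |I|\inf_{I\setminus\Sigma}|\theta'|<\infty,\tag{P}$$
*where the supremum is over all arcs.*

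For $\theta=\exp\frac{z+1}{z-1}$ we have $|\theta'(\zeta)|=2|\zeta-1|^{-2}$, so (B2) fails to describe $S_p$ for every $p$. The Blaschke product with zeros $1-2^{-n}$ has $|\theta'(\zeta)|\asymp|\zeta-1|^{-1}$ and satisfies (P).

### Method

The idea taken from [ALMP] is to move a trace-ideal problem from $K_\theta$ to the Hardy–Smirnov space $E^2(\Omega)$ and solve it on Whitney squares. An embedding has an obvious extension to $E^2(\Omega)$. A Hankel form must first be split as in (c), after which each part is an $S_p$ Hankel form on $E^2(\Omega)$.

We obtain the splitting from a pseudoanalytic extension of $\varphi$, in the spirit of Dyn'kin [D2], built at the Whitney scale of $\Omega$. For $p<1$ we also adapt the diagonal versus off-diagonal argument of Semmes [Se] and Luecking [Lu].

## 2. Preliminaries

Until Section 7, $\theta$ is one-component. Constants may depend on $\theta,\nu,p$, but not on $\Gamma$. Both theorems are trivial for finite Blaschke products, so we assume $\Sigma\neq\emptyset$. Multiplying $\theta$ by a unimodular constant, we assume that $\nu$ is the Clark measure of $\theta^2$ at $1$.

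Besides Clark's theorem [Cl], we use three known results.

**Fact A** ([Co, Al]; see [ALMP, §§2.1, 4.2]). $\Omega$ is a Jordan domain with $\partial\Omega\cap\mathbb T=\Sigma$. The distance $d(z)=\operatorname{dist}(z,\partial\Omega)$ satisfies
$$d(z)\asymp\frac{1-|z|^2}{1-|\theta(z)|^2}\quad\text{on }\mathbb D,\qquad d\asymp\frac1{|\theta'|}\quad\text{on }\mathbb T\setminus\Sigma .$$

**Fact B** ([ALMP, Theorem 3.1 and Corollary 3.2]). For a positive measure $\mu$ on $\overline{\mathbb D}\setminus\Sigma$, the embedding of $K_\theta$ (equivalently, of $E^2(\Omega)$) into $L^2(\mu)$ is in $S_{2p}$ if and only if $(W_p)$ holds.

**Fact C** (Peller, Semmes; see [P1, Ch. 6]). The $S_p$ quasi-norm of the form $\langle zfg,F\rangle$ on $H^2\times H^2$ is comparable to $\|F-F(0)\|_{B_p}$.

Fact B gives (c)$\Rightarrow$(a), because each integral factors through two $S_{2p}$ embeddings. Fact C gives (d)$\Rightarrow$(a), with the norm estimate, because
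$$\Gamma_{\bar F_1+\bar\theta^2F_2}(f,g)=\langle zfg,F_1\rangle+\overline{\langle z\tilde f\tilde g,F_2\rangle}.\tag{1}$$

### Geometry of the Clark measure

By Fact A, $|\theta|$ stays away from $1$ on every radius ending in $\Sigma$. Hence $\Sigma$ is null for Lebesgue measure and for all Clark measures. Put
$$E_\pm=\{\xi\in\mathbb T\setminus\Sigma:\theta(\xi)=\pm1\},\qquad \sigma_\pm=\sum_{\xi\in E_\pm}\frac{\delta_\xi}{|\theta'(\xi)|}.$$
The $\sigma_\pm$ are Clark measures of $\theta$, and $\nu=(\sigma_++\sigma_-)/2$. We call the points of $E=E_+\cup E_-$ *atoms*.

Define
$$\rho(z)=\min_{\zeta\in\mathbb T}\big(|z-\zeta|+d(\zeta)\big),\qquad z\in\mathbb C .$$
This function is 1-Lipschitz, vanishes exactly on $\Sigma$, and is at least $\operatorname{dist}(z,\mathbb T)$. It equals $d$ on $\mathbb T$, and $d\le\rho\le3d$ on $\mathbb D$. Writing $z^*=1/\bar z$, we have $\rho(z^*)\asymp\rho(z)$ for $1/4\le|z|\le4$.

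**Lemma 1.**

1. *For $\xi\in E$, $\nu\{\xi\}\asymp\rho(\xi)\asymp\operatorname{dist}(\xi,E\setminus\{\xi\})$.*
2. *If an arc $J$ contains two atoms, then $\sigma_\pm(J)\asymp|J|$ and $\rho\lesssim|J|$ on $J$. For every disc, $\nu(B(z,t))\lesssim t+\rho(z)$.*
3. *For each $n$ there is $L$ such that, if $0<\rho(z)\le t\le\max_{|w|\le2}\rho(w)$ and $P\in\mathcal P_n$, then*
$$\sup_{B(z,t)}|P|\lesssim\frac1t\int_{B(z,Lt)}|P|\,d\sigma_\pm .$$
4. *For each $c>0$, $|1-\theta^2|\gtrsim1$ on $\{z\in\mathbb D:\operatorname{dist}(z,E)\ge c\rho(z)\}$.*

*Proof.* On each component of $\mathbb T\setminus\Sigma$, $\arg\theta$ increases at the rate $|\theta'|\asymp1/d$. It is unbounded at both ends, since $d\le\operatorname{dist}(\cdot,\Sigma)$. So $\mathbb T\setminus\Sigma$ is tiled by closed arcs between consecutive atoms, which we call *gaps*. Each gap has one endpoint in $E_+$ and one in $E_-$.

The integral of $1/d$ over a gap is comparable to $1$, and $|(\log d)'|\le1/d$. Hence $d$ is comparable to the length of the gap throughout the gap. In particular adjacent gaps have comparable lengths, and part 1 follows.

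Suppose $J$ contains two atoms. Then each atom in $J$ is an endpoint of a gap contained in $J$. At most two other gaps meet $J$, and each is adjacent to a contained gap. Since $|\Sigma|=0$, the contained gaps have total length $\asymp|J|$. This gives the first assertion of part 2. The second follows from it and part 1.

An arc with at most one atom is covered by two adjacent gaps. Hence there is $C_0\ge1$ such that every nondegenerate arc with $|J|\ge C_0\inf_J\rho$ contains two atoms.

For part 3, take $\zeta$ attaining the minimum that defines $\rho(z)$. Starting at $\zeta$, lay out consecutive arcs $J_0,\dots,J_{2n}$ with $|J_k|=(2C_0)^{k+1}t$. For small $t$ they fit in a semicircle. At the initial point of $J_k$ we have $\rho\le2(2C_0)^kt$, so $\sigma_\pm(J_k)\asymp t$. In each even-numbered arc choose a point where $|P|$ is at most its $\sigma_\pm$-average, and apply Lagrange interpolation. For $t$ bounded below, use $n+1$ fixed atoms of each sign and enlarge $L$.

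For part 4, suppose $|1-\theta^2(z)|<\varepsilon$ with $\varepsilon$ small. Fact A gives $1-|z|\lesssim\varepsilon d(z)$. Cauchy's estimate in $\Omega$ then gives $|1-\theta^2(z/|z|)|\lesssim\varepsilon$. So $z/|z|$ is within $O(\varepsilon d(z))$ of an endpoint of its gap, and $\operatorname{dist}(z,E)\lesssim\varepsilon\rho(z)$. ∎

### The divided-difference matrix

Put $\mathcal C_\pm u(\lambda)=\int\frac{u(\xi)}{\xi-\lambda}\,d\sigma_\pm(\xi)$. By Clark's theorem, the maps
$$U_\pm u=(1\mp\theta)\,\mathcal C_\pm u$$
are unitary from $L^2(\sigma_\pm)$ onto $K_\theta$, and $U_\pm u(\xi)=\bar\xi u(\xi)$ on $E_\pm$.

For finitely supported $u,v$, the functions $f=U_+u$ and $g=U_-v$ are bounded, and $zfg\in K_{\theta^2}$. Computing $\langle zfg,\bar\varphi\rangle$ in $L^2(\nu)$ gives, as in [B1, §4.1],
$$M(u,v):=-\Gamma(U_+u,U_-v)=\iint\frac{\varphi(\xi)-\varphi(\eta)}{\xi-\eta}\,u(\xi)v(\eta)\,d\sigma_+(\xi)\,d\sigma_-(\eta).\tag{2}$$
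If $\Gamma$ is bounded, continuity gives, for all $u,v$ in the respective $L^2$ spaces,
$$M(zu,v)-M(u,zv)=\iint(\varphi(\xi)-\varphi(\eta))\,u(\xi)v(\eta)\,d\sigma_+\,d\sigma_- .\tag{3}$$

The kernel in (3) has rank at most two, so its $L^2(\sigma_+\times\sigma_-)$ norm is $O(\|\Gamma\|)$. By the triangle inequality the same holds in $L^2(\nu\times\nu)$. Also $\int\varphi\,d\nu=0$, because $\bar\varphi$ vanishes at the origin. Therefore
$$\|\varphi\|_{L^1(\nu)}\lesssim\|\Gamma\|.\tag{4}$$

## 3. Three estimates

Call a family of pairs $(z_j,t_j)\in\mathbb C\times(0,\infty)$ a *net* if $\operatorname{dist}(z_j,\mathbb T)\lesssim t_j\lesssim1$ and every disc of radius $s$ contains $z_j$ for only $O(1)$ indices with $s\le t_j\le2s$. A disc of radius $r\ge s$ then contains $O(r/s)$ such points. In particular $\sum t_j^\alpha<\infty$ for $\alpha>1$. The centres and sizes of the dyadic arcs form a net, and so do those of the Whitney squares of $\mathbb D$.

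**Lemma 2.** *Let $(z_j,t_j)$ and $(w_k,s_k)$ be nets. Put $D_{jk}=t_j+s_k+|z_j-w_k|$ and*
$$K^{\alpha,\beta}_{jk}=(t_j/D_{jk})^\alpha(s_k/D_{jk})^\beta .$$

1. *If $\alpha>1$ and $\beta>0$, then $\sup_k\sum_jK^{\alpha,\beta}_{jk}<\infty$.*
2. *If $\alpha>1/p$ and $\beta>\max(0,1-1/p)$, then $x\mapsto(\sum_kK^{\alpha,\beta}_{jk}x_k)_j$ is bounded on $\ell^p$.*

*Proof.* Summing over dyadic annuli about $w_k$, the indices with $t\le t_j\le 2t$ contribute $O\big(t^{\alpha-1}s_k^\beta(t+s_k)^{1-\alpha-\beta}\big)$. Summing over dyadic $t$ gives part 1.

For $p\le1$, part 2 follows by applying part 1 to $K^{\alpha p,\beta p}$. For $p>1$, factor the entries as $K^{\alpha-\varepsilon,\varepsilon}_{jk}K^{\varepsilon,\beta-\varepsilon}_{jk}$ with $\varepsilon$ small. By part 1, the $p$-th powers of the first factor have bounded sums in $j$, and the $p'$-th powers of the second have bounded sums in $k$. Apply Hölder's inequality. ∎

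**Lemma 3.** *Let $\rho(z)\lesssim t$ and $|h|\lesssim\mathbf 1_{B(z,Ct)}$, and suppose $h\nu$ annihilates $\mathcal P_{n-1}$. Suppose $\operatorname{dist}(\lambda,E)\gtrsim s:=\rho(\lambda)>0$, and put $D=t+s+|z-\lambda|$. Then for every $\varepsilon>0$,*
$$\Big|\int\frac{h\,d\nu}{\xi-\lambda}\Big|\lesssim(t/D)^{n+1}(D/s)^\varepsilon,\qquad \int\frac{d\nu}{|\xi-\lambda|}\lesssim s^{-\varepsilon}.$$

*Proof.* Note that $s\lesssim t+|z-\lambda|$. If $|z-\lambda|\ge2Ct$, then $D\asymp|z-\lambda|$. Subtract the Taylor polynomial of the kernel at $z$ and use $\nu(B(z,Ct))\lesssim t$.

Otherwise $D\asymp t$. By Lemma 1(2), each dyadic annulus about $\lambda$ that meets $E$ contributes $O(1)$, so the integral is $O(\log(2+t/s))$. The same count of annuli gives the second estimate. ∎

A *bump at $(z,t)$* is a function on $\mathbb T$ that vanishes outside $B(z,Ct)$ and whose supremum and total variation are at most $C$. The constant $C$ is uniform in each family considered.

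**Lemma 4.** *Let $(z_j,t_j)$ be a net with $\rho(z_j)\lesssim t_j$, and let $\sigma$ be $\sigma_+$ or $\sigma_-$. Let $h_j$ be bumps at $(z_j,t_j)$ with $\int h_j\,d\sigma=0$. Then $(c_j)\mapsto\sum c_jt_j^{-1/2}h_j$ is bounded from $\ell^2$ to $L^2(\sigma)$.*

*Proof.* Let $J_i=\mathbb T\cap B(z_i,Ct_i)$. For $t_i\le t_j$, the mean-zero condition bounds the $(i,j)$ entry of the Gram matrix by a constant times
$$(t_i/t_j)^{1/2}\operatorname{Var}(h_j;J_i).$$
For fixed $j$ and a fixed dyadic size of $t_i$, the arcs $J_i$ have bounded overlap, so the variations sum to $O(1)$. For fixed $i$ and a fixed dyadic size of $t_j$, only $O(1)$ entries are nonzero. Thus the Gram matrix has bounded absolute row sums. ∎

## 4. Extending the symbol

Put $m=2N$, so that $m\ge N+1$ and $mp>2$.

### Whitney discs

Let $\mathcal A=\{1/2\le|z|\le2\}\setminus\Sigma$ and fix a small $\kappa>0$. Choose a maximal set $\{z_j\}\subset\mathcal A$ containing $E$ for which the discs $B(z_j,\kappa t_j/4)$, with $t_j=\rho(z_j)$, are disjoint. This is possible by Lemma 1(1). Then $(z_j,t_j)$ is a net, and the discs $B(z_j,\kappa t_j)$ cover $\mathcal A$.

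Put $Q_j=B(z_j,100\kappa t_j)$. For small $\kappa$, these discs lie in $\{1/4<|z|<4\}$, each meets boundedly many others, and $\rho\asymp t_j$ on $Q_j$. The $Q_j$ centred at atoms are pairwise disjoint.

There are uniformly bounded, complex-valued $\chi_j\in C_c^\infty(Q_j)$, equal to $1$ on $B(z_j,\kappa t_j)$, with
$$|\bar\partial\chi_j(z)|\lesssim t_j^{-1}\big(\operatorname{dist}(z,\mathbb T)/t_j\big)^m.\tag{5}$$
To construct them, write $z=e^{i(x+iy)}$ and $r=3\kappa t_j$. Take a smooth $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. If $|y_j|\ge3r$, use $\chi(\frac{x-x_j}r)\chi(\frac{y-y_j}r)$. Otherwise use
$$\chi\Big(\frac y{4r}\Big)\sum_{k=0}^m\chi^{(k)}\Big(\frac{x-x_j}r\Big)\frac{(iy/r)^k}{k!}.$$
The sum telescopes under $\partial_x+i\partial_y$, which gives (5).

Order the indices linearly with the atoms first, and put $\gamma_j=\chi_j\prod_{i\prec j}(1-\chi_i)$. These functions are uniformly bounded and satisfy (5). They sum to $1$ on a neighbourhood of $\mathcal A$. If $z_j$ is an atom, then on $B(z_j,\kappa t_j)$ we have $\gamma_j=1$ and all other $\gamma_i$ vanish.

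### Local polynomials

Take $L$ from Lemma 1(3) with $n=5m$, and put $\Delta_j=\mathbb T\cap B(z_j,Lt_j)$. Consider the powers $((\xi-z_j)/t_j)^k$, $0\le k\le5m$. By Lemma 1, their Gram matrices in $L^2(t_j^{-1}\sigma_\pm|_{\Delta_j})$ and in $L^2(t_j^{-1}\nu|_{\Delta_j})$ are uniformly bounded and have uniformly bounded inverses.

Let $P_j$ be the orthogonal projection of $\varphi$ onto $\mathcal P_{2m}$ in $L^2(\nu|_{\Delta_j})$. If $z_j$ is an atom, add a constant so that $P_j(z_j)=\varphi(z_j)$. In both cases the map $\varphi\mapsto P_j$ reproduces $\mathcal P_{2m}$, and for $z\in Q_j$,
$$P_j(z)=t_j^{-1}\int_{\Delta_j}\varphi\,h_{j,z}\,d\nu$$
with a bump $h_{j,z}$ at $(z_j,t_j)$. For atoms this uses $\nu\{z_j\}\asymp t_j$.

Define
$$a_j=\max_i\sup_{Q_i\cap Q_j}|P_i-P_j|.$$
Subtracting the formulas for $P_i$ and $P_j$, we find a bump $h_j$ at $(z_j,t_j)$ such that
$$h_j\nu\text{ annihilates }\mathcal P_{2m},\qquad a_j\le t_j^{-1}\Big|\int\varphi h_j\,d\nu\Big|.\tag{6}$$
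Put $b_j=a_j$ if $Q_j\subset\mathcal A$. For the finitely many other indices put $b_j=a_j+\|\varphi\|_{L^1(\nu)}$. We shall show that each condition in Theorem 1 is equivalent to $b\in\ell^p$.

### The extension

Put $\Phi=\sum\gamma_jP_j$ on $\mathbb C\setminus\Sigma$, and $d\mu=\pi^{-1}\bar\partial\Phi\,dA$. Then $\Phi=\varphi$ on $E$. On $Q_j\cap\mathcal A$ we have $\bar\partial\Phi=\sum_i(P_i-P_j)\bar\partial\gamma_i$. On the exceptional discs we use $|P_i|\lesssim\|\varphi\|_{L^1(\nu)}$ instead. Hence
$$|\bar\partial\Phi|\lesssim\frac{b_j}{t_j}\Big(\frac{\operatorname{dist}(\cdot,\mathbb T)}{t_j}\Big)^m\ \text{ on }Q_j,\qquad |\mu|(Q_j)\lesssim b_jt_j.\tag{7}$$
Since $\Phi$ is holomorphic on $B(\xi,\kappa\rho(\xi))$ for each atom $\xi$,
$$\operatorname{dist}(\lambda,E)\gtrsim\rho(\lambda)\quad\text{for }|\mu|\text{-a.e. }\lambda.\tag{8}$$
For any $q<\infty$, Hölder's inequality gives
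$$\sum b_jt_j^{1-\varepsilon}\lesssim\|b\|_q\qquad\text{if }0\le\varepsilon<\min(1,1/q).\tag{9}$$

**Lemma 5.** *Suppose $b\in\ell^q$ for some $q<\infty$. Then*
$$\varphi(\xi)=\int\frac{d\mu(\lambda)}{\xi-\lambda}\quad(\xi\in E),\qquad M(u,v)=-\int\mathcal C_+u\;\mathcal C_-v\,d\mu\tag{10}$$
*for all $u\in L^2(\sigma_+)$ and $v\in L^2(\sigma_-)$. Moreover, the representation in (c) holds with measures satisfying $(W_q)$, namely*
$$\mu_1=\frac{\mu|_{\mathbb D}}{1-\theta^2},\qquad\mu_2=-\frac{z^2\,\overline{\mu^*}}{1-\theta^2},$$
*where $\mu^*$ is the image of $\mu|_{\{|\lambda|>1\}}$ under $\lambda\mapsto\lambda^*$.*

*Proof.* By (7) and (9), $\mu$ is finite. Apply the Cauchy–Pompeiu formula at $\xi\in E$ to the compactly supported Lipschitz function $\min(1,(\rho/\varepsilon-1)_+)\Phi$. For small $\varepsilon$, the term containing the derivative of the cutoff is at most a constant depending on $\xi$ times
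$$\frac1\varepsilon\int_{\varepsilon\le\rho\le2\varepsilon}|\Phi|\,dA\lesssim\sum_{t_j\asymp\varepsilon}\int_{\Delta_j}|\varphi|\,d\nu\lesssim\int_{\rho\le C\varepsilon}|\varphi|\,d\nu .$$
This tends to $0$ because $\nu(\Sigma)=0$. The first formula in (10) follows. Substituting it in (2) gives the second for finitely supported $u,v$.

For such $u,v$, let $f=U_+u$ and $g=U_-v$. Direct calculation gives $\tilde f=U_+(z\bar u)$ and $\tilde g=-U_-(z\bar v)$. It also gives $\overline{\mathcal C_\pm(z\bar u)(\lambda^*)}=-\lambda\,\mathcal C_\pm u(\lambda)$. Therefore
$$\mathcal C_+u(\lambda)\,\mathcal C_-v(\lambda)=\begin{cases}\dfrac{fg}{1-\theta^2}(\lambda),&|\lambda|<1,\\[3mm]-\overline{\Big(\dfrac{z^2\tilde f\tilde g}{1-\theta^2}\Big)(\lambda^*)},&|\lambda|>1.\end{cases}$$
This proves the representation in (c) for these $f,g$.

Property (8) is preserved by reflection. So, by Lemma 1(4), the denominators are bounded below almost everywhere for $|\mu|$ on $\mathbb D$ and for $|\mu^*|$.

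Since $d\asymp\rho$ on $\mathbb D$, each set $R\cap\mathbb D$ meets boundedly many of the discs $Q_j$ and their reflections, all with $t_j\asymp\operatorname{diam}R$. Each $j$ occurs for boundedly many $R$. Thus (7) gives $(W_q)$.

By Fact B and the identities above, $\mathcal C_\pm:L^2(\sigma_\pm)\to L^2(|\mu|)$ are bounded. The form $\Gamma(f,g)$ is $L^2$-continuous in each variable when the other is a fixed bounded function. Extending one variable at a time, we obtain (c) for all bounded $f,g\in K_\theta$. Hence $\Gamma$ is bounded, and (10) extends by continuity. ∎

**Lemma 6.** $\|b\|_p\asymp\|\varphi\|_{B_p(\nu)}$.

*Proof.* The bump in (6) is supported in an arc $3I$, where $I$ is dyadic, $|I|\asymp t_j$, and $\operatorname{dist}(z_j,I)\lesssim t_j$. Since $\nu(3I)\lesssim t_j$, (6) gives $a_j\lesssim\operatorname{osc}(\varphi,3I)$. Each $I$ is used boundedly many times, so $\|b\|_p\lesssim\|\varphi\|_{B_p(\nu)}$.

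Conversely, let $b\in\ell^p$ and fix $0<\varepsilon<\min(1,1/p)$. By Lemma 3 and (7)–(9),
$$\iint\frac{d\nu(\xi)\,d|\mu|(\lambda)}{|\xi-\lambda|}\lesssim\|b\|_p .$$
With (10), this bounds $\|\varphi\|_{L^1(\nu)}$ and justifies Fubini's theorem below.

If $3I$ contains at most one atom, its oscillation is zero. Otherwise $\nu(3I)\asymp|I|$ and $\rho\lesssim|I|$ on $3I$. By duality, the oscillation equals $\nu(3I)^{-1}\int\varphi h\,d\nu$, where $|h|\le\mathbf 1_{3I}$ and $h\nu$ annihilates $\mathcal P_{N-1}$. Let $c_I$ be the centre of $I$ and $D_{Ik}=|I|+t_k+|c_I-z_k|$. Then (10), (7) and Lemma 3 give
$$\operatorname{osc}(\varphi,3I)\lesssim\sum_kb_k\,(|I|/D_{Ik})^N(t_k/D_{Ik})^{1-\varepsilon}.$$
Apply Lemma 2(2). ∎

**Lemma 7.** *Suppose $b\in\ell^p$ and $|\mu'|\le|\mu_1|+|\mu_2|$. Let $F_\lambda$, $\lambda\in\mathbb D$, be a measurable family of holomorphic functions on $\mathbb D$ with*
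$$|F_\lambda^{(l)}(z)|\lesssim|1-\bar\lambda z|^{-l-1},\qquad0\le l\le N.\tag{11}$$
*Then $F=\int F_\lambda\,d\mu'(\lambda)$ converges absolutely in $H^1$, and $\|F\|_{B_p}\lesssim\|b\|_p$.*

*Proof.* We have $\|F_\lambda\|_1\lesssim(1-|\lambda|)^{-\varepsilon}$ for every $\varepsilon>0$. So (7) and (9) give absolute convergence and $\|F\|_1\lesssim\|b\|_p$.

If $\lambda\in\mathbb D$ lies in $Q_k$ or its reflection, then $1-|\lambda|\lesssim\min(t_k,|1-\bar\lambda z|)$. Hence
$$\frac{1-|\lambda|}{t_k|1-\bar\lambda z|}\lesssim\frac1{D_k(z)},\qquad D_k(z)=t_k+(1-|z|)+|z-z_k|.$$
Since $m\ge N+1$, (7) gives
$$(1-|z|)^N|F^{(N)}(z)|\lesssim\sum_kb_k\Big(\frac{1-|z|}{D_k(z)}\Big)^N\frac{t_k}{D_k(z)}.$$
Take suprema over the Whitney squares of $\mathbb D$ and apply Lemma 2(2). ∎

If $b\in\ell^p$, Lemma 7 applies to $F_i(z)=\int z(1-\bar\lambda z)^{-1}d\bar\mu_i(\lambda)$, $i=1,2$. These functions satisfy $\langle zfg,F_i\rangle=\int fg\,d\mu_i$. By (1), condition (d) holds with $\|F_i\|_{B_p}\lesssim\|b\|_p$.

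We have shown that (b) is equivalent to $b\in\ell^p$, that this implies (c) and (d), and that each of those implies (a). It remains to prove $\|b\|_p\lesssim\|\Gamma\|_{S_p}$.

## 5. The lower bound for the Schatten norm

We first detect each $a_j$ by one matrix coefficient of $M$, with cancellation in both variables.

**Lemma 8.** *Let $\Gamma$ be bounded. For each $j$ there are $u_j,v_j$ such that $t_j^{1/2}u_j$ and $t_j^{1/2}v_j$ are bumps at $(z_j,t_j)$, the measures $u_j\sigma_+$ and $v_j\sigma_-$ annihilate $\mathcal P_{m-1}$, and*
$$a_j\lesssim|M(u_j,v_j)|.$$

*Proof.* Write $t=t_j$, $x=(\xi-z_j)/t$ and $[u]_\pm=t^{-1}\int u\,d\sigma_\pm$. Telescoping (3) gives, for every integer $s\ge0$,
$$\frac{M(x^{s+1}u,v)-M(u,x^{s+1}v)}t=\sum_{k+l=s}\big([\varphi x^ku]_+[x^lv]_--[x^ku]_+[\varphi x^lv]_-\big).\tag{12}$$
Inverting the Gram matrices of Section 4, we obtain bumps $e_k^\pm$ with $[x^le_k^\pm]_\pm=\delta_{kl}$ for $0\le k,l\le5m$.

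Let $h=h_j$ be as in (6). For $0\le k\le2m$, the numbers $c_k=[x^kh]_+=-[x^kh]_-$ are bounded. The bumps
$$h_\pm=h\mp\sum_{k=0}^{2m}c_kx^{2m-k}e^\pm_{2m}$$
satisfy $[x^lh_\pm]_\pm=0$ for $0\le l\le2m$, and
$$\frac2t\int\varphi h\,d\nu=[\varphi h_+]_++[\varphi h_-]_-+\sum_{k=0}^{2m}c_k\big([\varphi x^{2m-k}e_{2m}^+]_+-[\varphi x^{2m-k}e_{2m}^-]_-\big).$$
The first term, the second term and the $k$-th difference are, up to sign, the right side of (12) for
$$(u,v,s)=(h_+,e_m^-,m),\qquad(e_m^+,h_-,m),\qquad(e_{2m}^+,e_{2m}^-,4m-k),$$
respectively. In each case $u$, $v$, $x^{s+1}u$ and $x^{s+1}v$ are bumps whose moments of orders $0,\dots,m-1$ vanish.

So $a_j$ is dominated by a sum of boundedly many terms of the required form. Choose the largest. ∎

Now let $\Gamma\in S_p$. By Lemma 4, the matrix $(M(u_i,v_j))_{i,j}$ has $S_q$ quasi-norm $O(\|\Gamma\|_{S_q})$ for each $q\ge p$. We claim that
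$$\|b\|_q\lesssim\|\Gamma\|_{S_q}\qquad(p\le q<\infty).\tag{13}$$
For $q\ge1$ this follows from Lemma 8 and (4), since the diagonal of an $S_q$ matrix lies in $\ell^q$.

For $q<1$ we descend in finitely many steps. Assume $p\le q<1$, and assume that $b\in\ell^r$ for some finite $r$ with $0<1/q-1/r<1/2$. Then Lemma 5 applies.

**A finite weighted sum.** For $s>0$ put
$$\omega_j=\min(1,t_j/s)^{1/2},\qquad S=\sum_j(\omega_jb_j)^q .$$
There are $O(1/t)$ indices with $t_j\asymp t$. By Hölder's inequality their contribution to $S$ is at most a constant times
$$\|b\|_r^q\,(t/s)^{q/2}\,t^{-(1-q/r)}.$$
The exponent of $t$ is positive, so $S<\infty$.

**Matrix entries.** Put $T_{ij}=(\omega_i\omega_j)^{1/2}M(u_i,v_j)$ and $D_{ik}=t_i+t_k+|z_i-z_k|$. By (8) and Lemma 3 with $\varepsilon=1/8$, we have $|\mu|$-a.e. on $Q_k$
$$t_k^{1/2}\big(|\mathcal C_+u_i|+|\mathcal C_-v_i|\big)\lesssim(t_i/D_{ik})^m(t_k/D_{ik})^{3/8}.$$
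Also $\omega_i^{1/2}\le\omega_k^{1/2}(D_{ik}/t_k)^{1/4}$. Thus (10) and (7) give
$$|T_{ij}|\lesssim\sum_k\omega_kb_kW_{ik}W_{jk},\qquad W_{ik}=(t_i/D_{ik})^m(t_k/D_{ik})^{1/8}\le1.\tag{14}$$
Since $mq>2$, Lemma 2(1) gives $\sup_k\sum_iW_{ik}^{q/2}<\infty$.

**Absorption.** Fix $0<\epsilon<1$. Join distinct indices $i,j$ if $W_{ik}\ge\epsilon$ and $W_{jk}\ge\epsilon$ for some $k$. The inequality $W_{ik}\ge\epsilon$ forces $t_i\asymp t_k\asymp D_{ik}$, with constants depending on $\epsilon$. So this graph has bounded degree. Colour it with finitely many colours, say $n(\epsilon)$, so that joined indices have different colours.

For distinct $i,j$ of the same colour, $W_{ik}W_{jk}\le\epsilon$ for every $k$. Summing over all colour classes $\mathcal J$, (14) gives
$$\sum_{\mathcal J}\sum_{\substack{i,j\in\mathcal J\\i\ne j}}|T_{ij}|^q\le C\epsilon^{q/2}\sum_k(\omega_kb_k)^q\Big(\sum_iW_{ik}^{q/2}\Big)^2\le C\epsilon^{q/2}S,$$
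with $C$ independent of $\epsilon$ and $s$.

The function $\|\cdot\|_{S_q}^q$ is subadditive. Applying this to the submatrix indexed by $\mathcal J$ gives
$$\sum_{j\in\mathcal J}|T_{jj}|^q\le C\|\Gamma\|_{S_q}^q+\sum_{\substack{i,j\in\mathcal J\\i\ne j}}|T_{ij}|^q .$$
Together with Lemma 8 and (4), this yields
$$S\le Cn(\epsilon)\|\Gamma\|_{S_q}^q+C\epsilon^{q/2}S .$$
Choose $\epsilon$ with $C\epsilon^{q/2}\le1/2$. Since $S$ is finite, $S\lesssim\|\Gamma\|_{S_q}^q$ uniformly in $s$. Letting $s\to0$ proves (13), and with it Theorem 1. ∎

## 6. Proof of Theorem 2

By Fact A, (P) says that every arc $I$ contains a point where $d\ge c|I|$, for a fixed $c>0$.

### Necessity

Suppose (P) fails. Choose arcs $I_n$, with centres $\zeta_n$, on which $d\le n^{-2}|I_n|$. Choose automorphisms of $\mathbb D$ sending $0$ to $(1-|I_n|/n)\zeta_n$. For each fixed point of $\mathbb D$ and all large $n$, its image $z$ satisfies $z/|z|\in I_n$ and $d(z)\le2(1-|z|)$. By Fact A, $|\theta(z)|\le r_0$, where $r_0<1$ depends only on $\theta$.

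Let $\mathcal F$ be the closure of $\{\theta\circ\tau:\tau\in\operatorname{Aut}\mathbb D\}$ under locally uniform convergence. It is compact and invariant under composition with automorphisms. We have just seen that it contains a function $\vartheta$ with $\|\vartheta\|_\infty\le r_0$.

Recentre $\vartheta$ at points where $|\vartheta|$ tends to its supremum. By the maximum principle, any limit is constant. Hence there are automorphisms $\tau_n$ such that
$$\theta_n:=\theta\circ\tau_n\to a\in\mathbb D\quad\text{locally uniformly}.$$

Suppose now that every form in $S_p$ satisfies (B2). The truncated Hankel forms in $S_p$ form a closed subspace of $S_p$ by [Sa, Theorem 4.2]. By the open mapping theorem, each has a symbol $\bar F$ with $\|F\|_{B_p}\lesssim\|\Gamma\|_{S_p}$.

The unitary map $f\mapsto(f\circ\tau_n)\sqrt{\tau_n'}$ of $H^2$ takes $K_\theta$ onto $K_{\theta_n}$ and changes a symbol $\psi$ into $\psi\circ\tau_n$. By Fact C, the same bound therefore holds on $K_{\theta_n}$, uniformly in $n$.

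Apply it to the form $\overline{\tilde f(0)\tilde g(0)}$ on $K_{\theta_n}$. This form has symbol $z\bar\theta_n^2$, rank one, and norm at most $1$. We obtain symbols $\bar F_n$ with $(F_n)$ bounded in $B_p$. Testing with $f=g=f_n:=(\theta_n-\theta_n(0))/z$ gives
$$(1-|\theta_n(0)|^2)^2=\langle zf_n^2,F_n\rangle .$$
The functions $zf_n^2$ are uniformly bounded and tend to zero locally uniformly, hence weakly in $H^2$. The inclusion $B_p\subset H^2$ is compact. So the right side tends to $0$, while the left side tends to $(1-|a|^2)^2>0$. This is a contradiction.

### Sufficiency

Assume (P). We use an outer function comparable to a distance function, a device from the theory of interpolation on porous sets [D1].

Fix an integer $K\ge\max(2,2/c)$. If an arc $I$ is cut into $K$ equal arcs, then $d\ge|I|/K$ on one of them. Iterating on the others gives
$$|\{\zeta\in I:d(\zeta)<K^{-k}|I|\}|\le(1-1/K)^k|I|,$$
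and therefore
$$\frac1{|I|}\int_I\log^+\frac{|I|}{d}\lesssim1 .\tag{15}$$
In particular, there is an outer function $G$ with $|G|=1/|\theta'|\asymp d$ on $\mathbb T\setminus\Sigma$. We claim that
$$|G(z)|\asymp d(z),\qquad z\in\mathbb D.\tag{16}$$

For the upper bound, use $d(\zeta)\le2d(z)|\zeta-z|/(1-|z|)$ for $\zeta\in\mathbb T$. The Poisson integral at $z$ of $\log|\zeta-z|$ equals $\log(1-|z|^2)$, which gives the bound.

For the lower bound, let $I_k$ be the arcs of length $\min(2\pi,2^k(1-|z|))$ centred at a point of $\mathbb T$ nearest to $z$. The Poisson integral of $\log^+(d(z)/d)$ is at most a constant times the sum of its averages over the $I_k$, with weights $2^{-k}$. If $|I_k|\le d(z)/4$, then $d\ge d(z)/2$ on $I_k$. Otherwise (15) bounds the average. This proves (16).

For small $c_1$ and $\zeta\in\mathbb T\setminus\Sigma$, Fact A and Cauchy's estimates give $|\theta|\asymp1$ and $|\theta'|\asymp1/d(\zeta)$ on $B(\zeta,c_1d(\zeta))$. On $\mathbb T\setminus\Sigma$ we have $z\theta'/\theta=|\theta'|$. The function $G$ is continuous up to this set, since $\log|\theta'|$ is smooth there. So the formula
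$$G(z)=\Big(\frac{\theta(z)}{z\theta'(z)}\Big)^2\Big/\,\overline{G(z^*)},\qquad|z|>1,$$
continues $G$ holomorphically to these discs, with $|G|\lesssim d(\zeta)$.

Consequently, for every $z\in\mathbb D$, the function $\theta^2G^N$ is holomorphic and $O(d(z)^N)$ on a disc about $z$ of radius $\asymp d(z)$. Hence
$$|(\theta^2G^N)^{(l)}(z)|\lesssim d(z)^{N-l},\qquad 0\le l\le N .$$

For $\lambda\in\mathbb D$ define
$$g_\lambda(z)=\Big(\frac{G(z)(1-|\lambda|^2)}{G(\lambda)(1-\bar\lambda z)}\Big)^N,\qquad F_\lambda(z)=\frac{\theta^2(z)g_\lambda(z)-\theta^2(\lambda)}{z-\lambda}.$$
Since $g_\lambda(\lambda)=1$, the function $F_\lambda$ is holomorphic.

Put $s=1-|\lambda|\le d(\lambda)$ and $D=|1-\bar\lambda z|$. Then $d(z)\le2d(\lambda)D/s$. For $k\le N$, Leibniz's rule gives
$$|(\theta^2g_\lambda)^{(k)}(z)|\lesssim\sum_{l\le k}d(z)^{N-l}\frac{s^N}{d(\lambda)^N}D^{-N-k+l}\lesssim D^{-k}.$$
This proves (11) where $|z-\lambda|\ge s/2$, since there $|z-\lambda|\asymp D$. The maximum principle gives (11) on the remaining disc.

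Modulo $\theta^2H^2$, the function $F_\lambda$ equals $(\theta^2-\theta^2(\lambda))/(z-\lambda)$, the conjugate reproducing kernel of $K_{\theta^2}$. The conjugation of $K_{\theta^2}$ sends $zfg$ to $\tilde f\tilde g$. Therefore
$$\langle zfg,F_\lambda\rangle=\overline{\tilde f(\lambda)\tilde g(\lambda)}.$$

Let $\Gamma\in S_p$, and take $\mu_2$ and $F_1$ from Section 4. By (13) and Lemma 7,
$$F=F_1+\int F_\lambda\,d\mu_2(\lambda)\in B_p .$$
By Lemma 5, $\Gamma(f,g)=\langle zfg,F\rangle$. This is (B2). ∎

## 7. Consequences and a remark

**Corollary 3.** *Let $\theta$ be one-component and $0<p\le1$. Every truncated Toeplitz operator $A\in S_p$ is a sum of truncated Toeplitz operators $A_k$ of rank one with $\sum\|A_k\|^p\lesssim\|A\|_{S_p}^p$.*

*Proof.* By the Coifman–Rochberg decomposition [R1], a Hankel form on $H^2$ of class $S_p$ equals $\sum c_k(1-|\lambda_k|^2)f(\lambda_k)g(\lambda_k)$, with $\|c\|_p$ controlled by its $S_p$ quasi-norm. Apply this to both terms of (1), using Theorem 1(d), and restrict to $K_\theta$. ∎

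The next corollary shows that the one-component hypothesis is sharp. It is the only place where we use the preprint [Lo]. Theorem 1.1 there states that $\theta$ is one-component if the rank-one forms $f(\lambda)g(\lambda)$, $\lambda\in\mathbb D$, have symbols whose $L^\infty$ norms are at most a fixed multiple of the norms of the forms.

**Corollary 4.** *Let $\theta$ be any nonconstant inner function and $0<p<\infty$. All truncated Hankel forms in $S_p$ satisfy (d) if and only if $\theta$ is one-component. They all satisfy (B2) if and only if $\theta$ is one-component and (P) holds.*

*Proof.* Suppose they all satisfy (d). The open mapping theorem gives representations with $\|F_1\|_{B_p}+\|F_2\|_{B_p}\lesssim\|\Gamma\|_{S_p}$. Nehari's theorem, applied to the two terms of (1), gives a symbol with $L^\infty$ norm $O(\|\Gamma\|_{S_p})$. For rank-one forms this is Looi's condition, so $\theta$ is one-component. Since (B2) implies (d), the rest follows from Theorems 1 and 2. ∎

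**Remark (overlap is needed).** Let $\theta=\exp\frac{z+1}{z-1}$. Let $\varphi|_E$ be the indicator of $\{e^{ix}:0\le x<\pi\}$ minus its $\nu$-mean. By Clark's theorem this is the trace of a standard symbol. Its oscillation vanishes on every proper half-open dyadic arc.

Now let $I=\{e^{ix}:0\le x<\ell\}$ be a short dyadic arc. Here $\rho\lesssim\ell^2$ on $3I$. Applying Lemma 1(3) on each side of $1$, with $t$ a small multiple of $\ell$, gives $\operatorname{osc}(\varphi,3I)\gtrsim1$. By Theorem 1, $\Gamma_\varphi$ belongs to no $S_p$. So (B1) must be formulated with overlapping arcs, and Theorem 1 proves it in that form.
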